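\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\di}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Random walk in symmetric exclusion:\\ the Einstein relation without a drift condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a nearest-neighbor random walk on $\Z$ whose jump rates depend on the state, at its position, of a stationary simple symmetric exclusion process. Avena, dos Santos and V\"ollering proved an Einstein relation for perturbations of a homogeneous walk that outruns the environment. We prove it for every homogeneous walk, including the symmetric one, and for every walk with zero local drifts. We compute the speed exactly on a hypersurface of rates, and to second order at weak coupling, in a range that is optimal up to a logarithmic factor. The speed is infinitely differentiable under a polynomial ballisticity condition, whereas at the symmetric walk it has a first derivative but no second. The rates are not assumed to be monotone in the environment.
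\end{abstract}

\section{Introduction: model, results and motivation}

\subsection{Model}

Let $\xi=(\xi_t)_{t\ge0}$ be the simple symmetric exclusion process (SSEP) on $\{0,1\}^\Z$, with generator
\[
Lf(\eta)=\sum_{x\in\Z}\big[f(\eta^{x,x+1})-f(\eta)\big],
\]
where $\eta^{x,x+1}$ is $\eta$ with the states of $x$ and $x+1$ swapped. It starts from the Bernoulli product measure $\nu=\nu_\rho$. Given $\xi$, the random walk $X$ starts at $0$ and, when $\xi_t(X_t)=j$, jumps to the right at rate $\alpha_j$ and to the left at rate $\beta_j$. The parameter is
\[
\theta=(\rho,\alpha_0,\alpha_1,\beta_0,\beta_1)\in\Theta:=(0,1)\times(0,\infty)^4,
\]
and $\P=\P_\theta$ is the annealed law. The local drifts are $d_j=\alpha_j-\beta_j$. For a pair $g=(g_0,g_1)$ we write $\av g=\rho g_1+(1-\rho)g_0$, and we put $\chi=\rho(1-\rho)$.

Avena, dos Santos and V\"ollering \cite{AdSV} work under the condition
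\begin{equation}\label{old}
\alpha_0\wedge\alpha_1-\beta_0\vee\beta_1>1 .
\end{equation}
We do not assume it. Its role is taken by the set
\[
\cB_+=\big\{\theta\in\Theta:\ \P_\theta(X_t<wt)=o(t^{-12})\text{ as }t\to\infty,\text{ for some }w>0\big\}.
\]
Define $\cB_-$ in the same way with $-X$, and let $\cB=\cB_+\cup\cB_-$. In Theorems \ref{T:exact}--\ref{T:ER}, membership in $\cB$ is a conclusion and not a hypothesis.

\subsection{Results}

\begin{theorem}[Limit theorems and smoothness]\label{T:smooth}
The set $\cB$ is open and contains every $\theta$ with $d_0d_1>0$. For $\theta\in\cB$ there are $v(\theta)\ne0$ and $\sigma^2(\theta)\in(0,\infty)$ such that $X_t/t\to v$ a.s.\ and $\big((X_{nt}-ntv)/\sqrt n\big)_{t\ge0}$ converges in law to a Brownian motion of variance $\sigma^2$. The functions $v$ and $\sigma^2$ are $C^\infty$ on $\cB$.
\end{theorem}

\begin{theorem}[Exact speed]\label{T:exact}
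Suppose that $(1+\alpha_0)(1+\beta_1)=(1+\alpha_1)(1+\beta_0)$. Then either $d_0=d_1=0$, or $\theta\in\cB$ and
\[
\frac1v=\frac{\rho}{d_1}+\frac{1-\rho}{d_0}.
\]
\end{theorem}

Write $\Delta\alpha=\alpha_1-\alpha_0$ and $\Delta\beta=\beta_1-\beta_0$. The strength of the coupling to the environment is $\varepsilon=|\Delta\alpha|+|\Delta\beta|$.

\begin{theorem}[Weak coupling]\label{T:weak}
For each compact $K\subset\Theta$ there are $\varepsilon_0,C>0$ such that the following holds for $\theta\in K$ with $0<\varepsilon\le\varepsilon_0$. If $\av d\ge\varepsilon^2\log^4(1/\varepsilon)$, then $\theta\in\cB_+$ and
\begin{equation}\label{second}
\Big|v-\av d+\chi\,(\Delta\alpha-\Delta\beta)\frac{\Delta\alpha}{1+\av\alpha}\Big|\le C\,\frac{\varepsilon^3\log^2(1/\varepsilon)}{\sqrt{|\av d|}} .
\end{equation}
If $\av d\le-\varepsilon^2\log^4(1/\varepsilon)$, then $\theta\in\cB_-$ and \eqref{second} holds with $\Delta\beta/(1+\av\beta)$ in place of $\Delta\alpha/(1+\av\alpha)$. For every value of $\av d$,
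\begin{equation}\label{unif}
\limsup_{t\to\infty}|X_t/t-\av d|\le C\varepsilon^2\log^4(1/\varepsilon)\qquad\text{a.s.}
\end{equation}
\end{theorem}

The error in \eqref{second} is $o(\varepsilon^2)$ once $|\av d|\gg\varepsilon^2\log^4(1/\varepsilon)$. Only the logarithm can be improved in this range. Indeed, take $\alpha_1=\beta_0=1+\varepsilon/2$, $\alpha_0=\beta_1=1$ and $\rho>1/2$. This walk dominates the one at density $1/2$, whose law is symmetric, so it cannot have a negative speed. But for $\av d=o(\varepsilon^2)$ the expansion would give a negative speed of order $\varepsilon^2$.

We come to the main result. Call reference rates $(\alpha^\circ_j,\beta^\circ_j)_{j=0,1}$ \emph{homogeneous} if they do not depend on $j$, and \emph{balanced} if $\alpha_j^\circ=\beta_j^\circ$ for both $j$. In either case the two local drifts have a common value $v(0)$, which is the speed of the reference walk. Put
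\[
\sigma_\circ^2=\frac{\av{(\alpha^\circ+\beta^\circ)/(1+\alpha^\circ)}}{\av{1/(1+\alpha^\circ)}} .
\]
We apply a field of strength $\lambda$ and profile $f=(f_0,f_1)\in\R^2$:
\begin{equation}\label{pert}
\alpha_j=\alpha_j^\circ e^{\lambda f_j+o(\lambda)},\qquad
\beta_j=\beta_j^\circ e^{-\lambda f_j+o(\lambda)},\qquad\text{where }\
\frac{\av{f\,(\alpha^\circ+\beta^\circ)/(1+\alpha^\circ)}}{\av{(\alpha^\circ+\beta^\circ)/(1+\alpha^\circ)}}=1 .
\end{equation}
The uniform field $f\equiv1$ always satisfies this normalization.

\begin{theorem}[Einstein relation]\label{T:ER}
Let $\rho\in(0,1)$, and let the reference rates be positive and either homogeneous or balanced. The centered reference walk converges under diffusive scaling to a Brownian motion of variance $\sigma_\circ^2$. For all small $\lambda\neq0$ the parameters \eqref{pert} lie in $\cB$, and their speed satisfies
\[
\lim_{\lambda\to0}\frac{v(\lambda)-v(0)}{\lambda}=\sigma_\circ^2 .
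\]
\end{theorem}

For homogeneous rates $\alpha,\beta$ we have $\sigma_\circ^2=\alpha+\beta$, and the normalization is $\av f=1$. This is the Einstein relation of \cite{AdSV}, proved there for $\alpha-\beta>1$ and here for all $\alpha,\beta>0$. At the equilibrium point $\alpha=\beta$ the perturbed walk has a vanishing speed, and its local drifts may have opposite signs. Theorem \ref{T:weak} gives the next term there, and shows that the smoothness in Theorem \ref{T:smooth} does not extend to zero speed.

\begin{corollary}\label{C:sing}
If $\alpha_j=\alpha e^{\lambda f_j}$, $\beta_j=\alpha e^{-\lambda f_j}$ and $\av f=1$, then as $\lambda\to0$,
\[
v(\lambda)=2\alpha\lambda-\frac{2\alpha^2}{1+\alpha}\,\chi\,(f_1-f_0)^2\,\lambda|\lambda|+O\big(|\lambda|^{5/2}\log^2|\lambda|\big).
\]
In particular, $v$ is not twice differentiable at $0$ unless $f_0=f_1$.
\end{corollary}

Sections \ref{S:lit} and \ref{S:method} discuss earlier work and the method. Section \ref{S:con} sets up the model. Section \ref{S:crit} shows that an estimate at one time scale controls the walk at all later times. Section \ref{S:reg} builds regeneration times and proves Theorem \ref{T:smooth}. The remaining results are proved in Section \ref{S:cor}.

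\subsection{Linear response in static and dynamic random environments}\label{S:lit}

In static environments, Einstein relations are known for reversible diffusions \cite{GMP} and for balanced walks \cite{Guo}, and Sabot \cite{Sab} expanded the speed at low disorder. In dynamic environments, Redig and V\"ollering \cite{RV} proved an Einstein relation under a strong mixing assumption, and Avena, Blondel and Faggionato \cite{ABF} obtained perturbative expansions under a spectral gap. Neither assumption holds for the SSEP.

For walks on the SSEP, progress since \cite{AdSV} has mostly concerned limit theorems. Huveneers and Simenhaus \cite{HS} obtained them for fast and for slow exclusion. For a discrete-time walk that is monotone in the environment, Hil\'ario, Kious and Teixeira \cite{HKT} proved a law of large numbers for all but two densities, and a central limit theorem when the speed is not zero. Conchon-Kerjan, Kious and Rodriguez \cite{CKR} showed that the speed is strictly monotone, which leaves one exceptional density. Both papers mention continuity of the speed as expected, without proving it. In continuous time, a law of large numbers under a ballisticity condition is proved in \cite{ABHS}. The limit theorems in Theorem \ref{T:smooth} are thus of a known kind; the new content of that theorem is openness and smoothness.

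Menezes, Peterson and Xie \cite{MPX} proved a quenched invariance principle for the balanced walk with rates $1$ on holes and at most $1$ on particles, and found its variance $\sigma_\circ^2$. We know of no earlier Einstein relation for the present model outside \eqref{old}.

\subsection{Slow mixing and the exclusion process}\label{S:method}

The obstacle is that a slow walk keeps meeting the same particles. We deal with it in two steps. Up to time $T$ the walk can select among only $O(T)$ positions, so moment bounds under $\nu$ remain valid along its path. Approximate correctors then locate $X_T/T$ with high probability. Next, the SSEP spreads out the Fourier--Walsh expansion of a local function, a phenomenon studied in \cite{BGS}. Together with hypercontractivity, this prevents the walk from selecting rare local configurations at a positive frequency, however long it runs.

Several ingredients come from earlier work. Marked agents, trial times and failure times are from \cite{AdSV}, and regeneration for slower walks, by comparison with a line, is from \cite{HS}. Our linear corrector is an asymmetric version of the one in \cite{MPX}. The definition of $\cB$ is modeled on the polynomial condition of \cite{BDR}. The speed in Theorem \ref{T:exact} is Solomon's static speed \cite{Sol} for the rates $1+\alpha_j$, $1+\beta_j$.

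Two questions remain open here. We do not prove that $\cB$ contains every parameter with non-zero speed. Also, for $|\av d|\ll\varepsilon^2$ we obtain only \eqref{unif}. In that regime Huveneers \cite{Huv} predicts that trapping makes the response quadratic.

\section{Construction of the model}\label{S:con}

Fix a compact set $K\subset\Theta$, invariant under the reflection $\alpha\leftrightarrow\beta$, and an integer $\Lambda$ with $\alpha_j+\beta_j\le\Lambda-1$ on $K$. Constants $c,C,T_0$ are positive, may change from line to line, and are uniform on $K$.

\subsection{Graphical representation and marked agents}

Each bond carries a Poisson process of arrows of rate $1$; call this collection $I$. One \emph{agent} starts at each site and is named after it. The two agents at the ends of a bond swap places at each of its arrows. Let $\gamma_t(x)$ be the agent at $x$ at time $t$, so that $\gamma_t^{-1}(y)$ is the position of agent $y$. Each agent performs a simple random walk with rate $1$ in each direction. With $\eta\sim\nu$, set $\xi_t(x)=\eta(\gamma_t(x))$.

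Independently, let $N$ be a Poisson clock of rate $\Lambda$ that rings at $t_1<t_2<\cdots$, and let $(U_n)$ be i.i.d.\ uniform on $[0,1]$. At time $t_n$ the walk reads the state $j$ of the agent at its position, and this agent becomes \emph{marked}. The walk steps right if $U_n<\alpha_j/\Lambda$, steps left if $U_n>1-\beta_j/\Lambda$, and stays otherwise. Thus
\begin{equation}\label{clock}
|X_t-X_s|\le N_t-N_s,\qquad \P(N_t>2\Lambda t)\le e^{-ct}.
\end{equation}
Let $\cG_t$ be generated by $N$, $I$, the $U_n$ and the states of the marked agents, all up to time $t$. Let $\cF_t=\cG_t\vee\sigma(\eta)$. The next agent to be read is determined by what has already been revealed. Hence, as in \cite[Lemma 2.1]{AdSV}, at a finite $\cG$-stopping time the unmarked agents are conditionally i.i.d.\ Bernoulli$(\rho)$.

The environment seen from the walk, $\omega_t=\xi_t(X_t+\cdot)$, is a Markov process with generator
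\[
\cL=L+\alpha\,(S-1)+\beta\,(S^{-1}-1),\qquad Sf(\eta)=f(\eta(1+\cdot)).
\]
Here and below a pair $g=(g_0,g_1)$ is identified with the function $g_{\eta(0)}$.

\begin{lemma}\label{L:sel}
For measurable $f\ge0$ and $t\ge0$, $\E f(\omega_t)\le(1+2\Lambda t)\,\nu(f)$.
\end{lemma}
\begin{proof}
We have $f(\omega_t)\le\sum_y f(\xi_t(y+\cdot))\one_{\{N_t\ge|y|\}}$, and $N$ is independent of $\xi$.
\end{proof}

\begin{lemma}\label{L:front}
Let $Y_t=\max_{y<0}\gamma_t^{-1}(y)$. Let $w,\mu>0$ satisfy $2(\cosh\mu-1)\le\mu w/2$. Then, for $x,m\ge0$,
\[
\P(Y_t\ge x+wt\text{ for some }t\ge m)\le(e^\mu-1)^{-1}e^{-\mu x-\mu wm/2}.
\]
\end{lemma}
\begin{proof}
Apply Doob's inequality to the martingale $\sum_{y<0}\exp\{\mu\gamma_t^{-1}(y)-2t(\cosh\mu-1)\}$.
\end{proof}

\subsection{Polynomials in the occupation variables}

Put $\zeta(x)=\eta(x)-\rho$. The functions $\psi_A=\prod_{x\in A}(\zeta(x)/\sqrt\chi)$, for finite $A\subset\Z$, form an orthonormal basis of $L^2(\nu)$. Let $\cH_n$ be the closed span of those with $|A|\le n$. Its elements are the \emph{polynomials of degree at most $n$}; they need not be local. Write $\|\cdot\|_q$ for the norm of $L^q(\nu)$, and $\rho_*=\rho\wedge(1-\rho)$. Hypercontractivity \cite[Theorem 10.21]{OD} gives
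\begin{equation}\label{hyp}
\|f\|_q\le(q/\rho_*)^{n/2}\|f\|_2,\qquad f\in\cH_n,\ q\ge2 .
\end{equation}
The operator $L$ preserves degrees, commutes with $S$, and is bounded and self-adjoint on $\cH_n$. Define $D\psi_A=\psi_{A\setminus\{0\}}\one_{\{0\in A\}}$. Then $\|D\|\le1$ and
\begin{equation}\label{mult}
\zeta(0)g=D^*\big(\sqrt\chi\,g+(1-2\rho)Dg\big)+\sqrt\chi\,Dg .
\end{equation}

\begin{lemma}\label{L:spread}
Let $t>0$.
\begin{itemize}
\item[(i)] If $f$ depends only on the sites of a finite set $V$, and $2\le q\le\rho_*\sqrt t/(4|V|)$, then $\|e^{tL}f\|_q\le2\|f\|_2$.
\item[(ii)] If $f\in\cH_n$, then $\|De^{tL}f\|_2^2\le nt^{-1/2}\|f\|_2^2$.
\end{itemize}
\end{lemma}
\begin{proof}
If $f=\sum_Af_A\psi_A$, the coefficient of $\psi_B$ in $e^{tL}f$ is $\E f_{\gamma_t^{-1}(B)}$. Also $\P(\gamma_t^{-1}(x)=y)\le t^{-1/2}$ for all $x,y$.

(i) The comparison of exclusion with independent walks \cite[Proposition VIII.1.7]{Lig} gives
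\[
\P(\gamma_t^{-1}(B)\subset V)\le\prod_{x\in B}\P(\gamma_t^{-1}(x)\in V)\le(|V|/\sqrt t)^{|B|}.
\]
By Cauchy--Schwarz, the part $f^{(n)}$ of degree exactly $n$ satisfies
\[
\|e^{tL}f^{(n)}\|_2^2\le\sum_{|B|=n}\P(\gamma_t^{-1}(B)\subset V)\,\E f_{\gamma_t^{-1}(B)}^2\le(|V|/\sqrt t)^n\|f\|_2^2 .
\]
Then \eqref{hyp} gives $\|e^{tL}f^{(n)}\|_q\le2^{-n}\|f\|_2$. Sum over $n$.

(ii) By Jensen's inequality, the left side is at most
\[
\E\sum_{B\ni0}f^2_{\gamma_t^{-1}(B)}=\sum_Af_A^2\,\P(\gamma_t^{-1}(0)\in A)\le nt^{-1/2}\|f\|_2^2 .\qedhere
\]
\end{proof}

\section{Ballisticity from a single time scale}\label{S:crit}

\begin{proposition}\label{P:crit}
Let $\theta\in K$, $w\in\R$, and let $T\ge T_0$ be an integer. If $\P(X_T<wT)\le T^{-12}$, then
\[
\P\big(X_t<(w-C/T)\,t\big)\le\exp(-t^{1/75})\qquad\text{for all }t\ge T^5 .
\]
The same holds with $-X$ in place of $X$.
\end{proposition}

\begin{proof}
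We first show that the hypothesis implies
\begin{equation}\label{step}
\P\big(X_t<(w-C/T)\,t\big)\le\exp(-T^{1/3})\qquad\text{for }T^5\le t\le T^{25}.
\end{equation}
By \eqref{clock}, this is immediate if $w<-2\Lambda$, and the hypothesis fails if $w>2\Lambda$. So let $|w|\le2\Lambda$.

Let $g(\eta)=\P(X_T<wT\mid\xi_0=\eta)$ and $V=[-(2\Lambda+4)T,(2\Lambda+4)T]\cap\Z$. By \eqref{clock} and Lemma \ref{L:front} (with slope $3$ and $x=T$), the walk reads an agent from outside $V$ by time $T$ with probability at most $Ce^{-cT}$, whatever $\eta$ is. Hence the conditional expectation $\tilde g$ of $g$ under $\nu$, given the sites of $V$, satisfies $|g-\tilde g|\le Ce^{-cT}$. Also $\|\tilde g\|_2\le\nu(g)^{1/2}\le T^{-6}$. Put $u=T^3$ and $h=e^{uL}\tilde g$. Lemma \ref{L:spread}(i) applies with some $q\ge c\sqrt T$, and yields
\[
\nu(h>T^{-5})\le(2/T)^q\le e^{-c\sqrt T}.
\]

Consider times $s\in T\N_0$. Call $s$ \emph{good} if $h(\omega_s(y+\cdot))\le T^{-5}$ for all $|y|\le2\Lambda u$, and \emph{slow} if $X_{s+T}-X_s<wT$. By Lemma \ref{L:sel}, all $s\le t$ are good except with probability $T^Ce^{-c\sqrt T}$. If $s$ is good, then summing over the possible values of $X_{s+u}-X_s$ gives
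\[
\P(s+u\text{ is slow}\mid\cF_s)=\E[g(\omega_{s+u})\mid\cF_s]\le Ce^{-cT}+\sum_{|y|\le2\Lambda u}h(\omega_s(y+\cdot))\le\frac1T .
\]
The event that $s$ is good and $s+u$ is slow belongs to $\cF_{s+2u}$. Split the times $s\le t$ into $2T^2$ classes modulo $2u$. In each class, the number of such events is dominated by a binomial variable with parameters $\lfloor t/u\rfloor$ and $1/T$. It exceeds $2t/T^4$ with probability at most $e^{-cT}$, because $t\ge T^5$.

So, except with probability $T^Ce^{-c\sqrt T}$, there are at most $4t/T^2+T^2\le5t/T^2$ slow times in $[0,t]$, and each block $[s,s+T]$ with $s\le t$ contains at most $2\Lambda T$ rings. In that case $X_t\ge wt-4\Lambda T(5t/T^2+1)$. This proves \eqref{step}.

Since $\exp(-T^{1/3})\le(T^5)^{-12}$, we can apply \eqref{step} successively at the scales $T_k=T^{5^k}$. The losses $C/T_k$ add up to at most $2C/T$. The intervals $[T_k^5,T_k^{25}]$ cover $[T^5,\infty)$, and on each of them $T_k^{1/3}\ge t^{1/75}$. The statement for $-X$ follows by reflection.
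\end{proof}

\begin{corollary}\label{C:open}
The set $\cB_+$ is open. Each of its points has a compact neighborhood on which, for some $w>0$,
\begin{equation}\label{ball}
\P_\theta(X_{s+t}-X_s<5wt)\le C(1+s)\exp(-t^{1/75})\qquad\text{for all }s,t\ge0 .
\end{equation}
\end{corollary}
\begin{proof}
Let $\theta_0\in\cB_+$ lie in the interior of $K$. Choose $w>0$ and an integer $T\ge T_0$ with $\P_{\theta_0}(X_T<6wT)<T^{-12}$ and $C/T\le w$. This probability is continuous in $\theta$. Indeed, if $\eta$ is also generated from uniform variables, then $X_T$ uses only finitely many of them, and is a.s.\ constant in a neighborhood of any given $\theta$. So Proposition \ref{P:crit} applies near $\theta_0$ and gives \eqref{ball} for $s=0$. For $s>0$, use the Markov property and Lemma \ref{L:sel}.
\end{proof}

\section{Regeneration}\label{S:reg}

In this section $\theta$ ranges over a neighborhood as in Corollary \ref{C:open}. Constants may depend on it and on $w$. We fix $\mu$ as in Lemma \ref{L:front}, and $p>0$ such that $U_n<p$ forces a step to the right. Use \eqref{ball} at integer times, and bound the number of rings in between. This gives, for integers $s\ge m\ge1$,
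\begin{align}
\P(X_t<4wt\text{ for some }t\ge m)&\le Ce^{-m^c},\label{b1}\\
\P\big(X_s-X_u<4w(s-u)\text{ for some }u\le s-m\big)&\le Cs^2e^{-m^c}.\label{b2}
\end{align}

\subsection{Trial times and failure times}

A ring time is a \emph{trial time} if, just after the step, all marked agents are strictly to the left of the walk. For $s\ge0$, the \emph{failure time} $F_s$ is the first $t\ge s$ at which some agent that was strictly to the left of $X_s$ at time $s$ has position at least $X_t$. A \emph{regeneration time} is a trial time $s$ with $F_s=\infty$. Let $\tau$ be the first one, and let $\Gamma=\{F_0=\infty\}$.

Up to time $F_0$ the walk reads only agents $y\ge0$. At a trial time, the agents at and to the right of the walk are unmarked. This gives the following property.
\begin{itemize}
\item[(R)] Let $\varsigma$ be a $\cG$-stopping time that is a trial time whenever it is finite. On $\{\varsigma<\infty\}$, given $\cG_\varsigma$, the quadruple $(N,I,F_\varsigma,X\text{ stopped at }F_\varsigma)$, seen from the point $(X_\varsigma,\varsigma)$, has the law of $(N,I,F_0,X\text{ stopped at }F_0)$.
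\end{itemize}

\begin{lemma}\label{L:gamma}
We have $\P(\Gamma)\ge c$ and $\P(m<F_0<\infty)\le Ce^{-m^c}$.
\end{lemma}
\begin{proof}
Since $F_0=\inf\{t:Y_t\ge X_t\}$, the second bound follows from \eqref{b1} and Lemma \ref{L:front}. By these two estimates and \eqref{clock}, there is an integer $k$, uniform in $\theta$, such that with probability at least $1/2$ we have $X_t>4wt-k/2$ and $Y_t<wt+k/2$ for all $t\ge0$.

With probability at least $c$, we have $U_1,\dots,U_k<p$ and the bond $\{-1,0\}$ carries no arrow before $t_k$. On this event $X_{t_k}=k$, and the agents $y<0$ have stayed on the negative sites. The event is independent of $\eta$, so given it, $\omega_{t_k}$ has law $\nu$. With conditional probability at least $1/2$, those agents then never reach the walk.
\end{proof}

\begin{proposition}\label{P:tail}
We have $\P(\tau>t)\le Ce^{-t^c}$.
\end{proposition}
\begin{proof}
Let $\ell_t=\sup_{u\le t}\{X_u+2w(t-u)\}$. The process $\ell_t-2wt$ is non-decreasing. It increases only at ring times, by at most $1$, and then $X_t=\ell_t$. Call these times \emph{records}. Put
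\[
\Phi_t=\sum_{y\text{ marked by time }t}\exp\big\{\mu\big(\gamma_t^{-1}(y)-\ell_t\big)\big\}.
\]
A newly marked agent contributes at most $1$. Afterwards it performs a simple random walk, while $\ell$ grows at rate at least $2w$. By the choice of $\mu$, for $N$-measurable times $u\ge s$,
\[
\E[\Phi_u\mid\cG_s,N]\le\Phi_se^{-\mu w(u-s)}+\sum_{s<t_n\le u}e^{-\mu w(u-t_n)}.
\]
Consequently $\E\Phi_s\le C$ and, for $m\ge1$,
\begin{equation}\label{phi}
\E\Big[\sum_{s+m<t_n\le s+2m}\Phi_{t_n}\,\Big|\,\cG_s\Big]\le Cm\big(1+\Phi_se^{-\mu wm}\big).
\end{equation}

Take $t$ large, $m=\lfloor\sqrt t\rfloor$, and $s\in4m\N_0$ with $s+4m\le t$. Let $E_s$ be the event that $X_{s+2m}-X_u\ge4w(s+2m-u)$ for all $u\le s+m$. Call $s$ \emph{favorable} if $\Phi_s\le e^{\mu wm}$ and $\P(E_s\mid\cG_s)\ge3/4$. By \eqref{b2} and Markov's inequality, $s$ is favorable except with probability $Ct^2e^{-m^c}$.

On $E_s$ we have $\ell_{s+2m}\ge\ell_{s+m}+4wm$, so $(s+m,s+2m]$ contains at least $2wm$ records. Suppose that $s$ is favorable. By \eqref{phi}, with $\cG_s$-conditional probability at least $1/2$, this interval contains a record at which $\Phi\le C$. Let $\varsigma$ be the first one. At time $\varsigma$ all marked agents are at positions at most $X_\varsigma+k-1$, for a constant $k\ge1$.

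With conditional probability at least $c$, the next $k$ rings all occur by time $\varsigma+1$ and have $U_n<p$, while the bond $\{X_\varsigma+k-1,X_\varsigma+k\}$ carries no arrow during $[\varsigma,\varsigma+1]$. The last of these rings is then a trial time.

Let $\varsigma_s$ be the first trial time in $(s,s+3m]$, or $\infty$ if there is none. Define
\[
E_s'=\{\varsigma_s<\infty,\ F_{\varsigma_s}>\varsigma_s+m\}\in\cG_{s+4m}.
\]
By the above, (R) and Lemma \ref{L:gamma}, we have $\P(E_s'\mid\cG_s)\ge c$ when $s$ is favorable. We also have $\P(E_s',\,F_{\varsigma_s}<\infty)\le Ce^{-m^c}$. Therefore
\[
\P(\tau>t)\le(1-c)^{\lfloor t/(4m)\rfloor}+Ct^3e^{-m^c}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:smooth}}

Openness is Corollary \ref{C:open} together with its mirror image. Suppose that $d_0,d_1>0$. The martingale $X_t-\int_0^td(\omega_s)\di s$ has unit jumps at bounded rate, so $\P(X_t<wt)$ decays exponentially for $w<d_0\wedge d_1$. Hence $\theta\in\cB_+$. By reflection, it remains to work in $\cB_+$.

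\smallskip\noindent\emph{Renewal structure.} If $r<s$, $F_r>s$ and $F_s=\infty$, then $F_r=\infty$. Let $B_n\in\cG_{t_n}$ be the event that $t_n$ is a trial time and that $F_r\le t_n$ for every earlier trial time $r$. Let $B_n'=B_n\cap\{F_0>t_n\}$. Then
\[
\{\tau=t_n\}=B_n\cap\{F_{t_n}=\infty\},\qquad \Gamma\cap\{\tau=t_n\}=B'_n\cap\{F_{t_n}=\infty\}.
\]
By (R), under both $\P$ and $\P(\cdot\mid\Gamma)$, the triple $(N,I,X)$ seen from $(X_\tau,\tau)$ is independent of the past and has its law under $\P(\cdot\mid\Gamma)$. Also by (R),
\begin{equation}\label{slab}
\P(A\cap\{\tau=t_n\}\mid\Gamma)=\P(A\cap B_n'),\qquad A\in\cG_{t_n}.
\end{equation}
Agents marked by time $\tau$ stay to the left of the walk forever. So the later regeneration times are those of the shifted process. The pieces of path between successive regeneration times are therefore i.i.d., with the law of $(X_t)_{t\le\tau}$ under $\P(\cdot\mid\Gamma)$.

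By Proposition \ref{P:tail}, Lemma \ref{L:gamma} and \eqref{clock}, $\tau$ and $N_\tau$ have stretched exponential tails under both laws, locally uniformly in $\theta$. The law of large numbers and the invariance principle for renewal-reward processes now apply, with
\begin{equation}\label{vs}
v=\frac{\E[X_\tau\mid\Gamma]}{\E[\tau\mid\Gamma]},\qquad\sigma^2=\frac{\E[(X_\tau-v\tau)^2\mid\Gamma]}{\E[\tau\mid\Gamma]}.
\end{equation}
By \eqref{ball}, $v>0$. Since $X_\tau$ is an integer and the law of $\tau$ has no atoms, $\sigma^2>0$.

\smallskip\noindent\emph{Smoothness.} Let $Z=\tau^iX_\tau^j$ and $Z_n=t_n^iX_{t_n}^j$, with $i+j\le2$. By \eqref{slab},
\begin{equation}\label{series}
\E_\theta[Z\mid\Gamma]=\sum_{n\ge1}\E_\theta[Z_n\one_{B_n'}].
\end{equation}
The variable $Z_n\one_{B_n'}$ is a function of $N$, $I$ and the first $n$ steps, and the law of $(N,I)$ does not depend on $\theta$. Given $(N,I)$, consider an admissible sequence of $n$ read states and $n$ steps. Its probability is a product of at most $2n$ factors. There is one factor $\rho$ or $1-\rho$ for each agent read, and one factor $\alpha_j/\Lambda$, $\beta_j/\Lambda$ or $1-(\alpha_j+\beta_j)/\Lambda$ for each step.

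Each factor is affine in $\theta$ and at least $c$. So a partial derivative of order $k$ of the product is at most $(Cn)^k$ times the product. Using \eqref{slab} again,
\[
\big|\partial^k\E_\theta[Z_n\one_{B_n'}]\big|\le(Cn)^k\,\E_\theta\big[|Z|\one_{\{N_\tau=n\}}\mid\Gamma\big]\le C(Cn)^ke^{-n^c}.
\]
Thus \eqref{series} can be differentiated term by term any number of times, and \eqref{vs} shows that $v$ and $\sigma^2$ are $C^\infty$.\qed

\section{Correctors and the Einstein relation}\label{S:cor}

\subsection{From an approximate corrector to the speed}

Throughout this section $T\ge T_0$ is an integer and $q=\log T$. By Lemma \ref{L:sel},
\begin{equation}\label{selq}
\|f(\omega_t)\|_{L^q(\P)}\le C\|f\|_q,\qquad t\le T .
\end{equation}
If $\varphi$ is a polynomial, then $\varphi(\omega_t)-\int_0^t\cL\varphi(\omega_s)\di s$ is a martingale. This is Dynkin's formula when $\varphi$ is local. It extends by approximation, using Lemma \ref{L:sel} and the boundedness of $\cL:\cH_n\to\cH_{n+1}$. Apply Burkholder's inequality,
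\[
\Big\|\sum_kM_k\Big\|_{L^q}\le Cq\Big(\sum_k\|M_k\|_{L^q}^2\Big)^{1/2}\qquad\text{for martingale differences }M_k,
\]
to the increments over unit time intervals. With \eqref{selq} we obtain
\begin{equation}\label{dyn}
\Big\|\frac1T\int_0^T\cL\varphi(\omega_t)\di t\Big\|_{L^q(\P)}\le CqT^{-1/2}\big(\|\varphi\|_q+\|\cL\varphi\|_q\big),
\end{equation}
where $C$ does not depend on the degree.

\begin{proposition}\label{P:cor}
Let $\varphi$ and $\mathcal E$ be polynomials and $u\le2\Lambda$ a constant such that $d+\cL\varphi=u+\mathcal E$. Put
\[
\kappa=C\big(\|\mathcal E\|_q+q^2T^{-1/2}(1+\|\varphi\|_q)\big).
\]
If $u>\kappa$, then $\theta\in\cB_+$ and $|v-u|\le\kappa$.
\end{proposition}
\begin{proof}
The martingale $M_t=X_t-\int_0^td(\omega_s)\di s$ satisfies $\|M_T\|_{L^q(\P)}\le Cq^2\sqrt T$, by Burkholder's inequality and \eqref{clock}. Also
\[
X_T-uT=M_T+\int_0^T(\mathcal E-\cL\varphi)(\omega_t)\di t,\qquad\|\cL\varphi\|_q\le C+\|\mathcal E\|_q .
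\]
By \eqref{selq} and \eqref{dyn}, $\|X_T/T-u\|_{L^q(\P)}\le e^{-12}\kappa/2$ if the constant in $\kappa$ is large enough. Markov's inequality gives $\P(|X_T/T-u|>\kappa/2)\le e^{-12q}=T^{-12}$. Now apply Proposition \ref{P:crit} to $X$ and to $-X$; its loss $C/T$ is at most $\kappa/2$.
\end{proof}

\subsection{A linear corrector: proofs of Theorems \ref{T:exact} and \ref{T:ER}}

Let $a=1+\alpha$ and $b=1+\beta$. For $r\in(0,1)$ and an integer $R\ge1$, put
\[
\varphi=\sum_xG(x)\zeta(x),\qquad G(x)=\frac1{1-r}\times\begin{cases}r^{-x},&x\le0,\\(1-x/R)^+,&x>0.\end{cases}
\]
We have $\cL\zeta(x)=a(\zeta(x+1)-\zeta(x))+b(\zeta(x-1)-\zeta(x))$. Summation by parts gives
\begin{equation}\label{lin}
\cL\varphi=-a\zeta(0)+(b-ar)Z+\mathcal E_R,
\end{equation}
where
\[
Z=\sum_{x\ge1}r^{x-1}\zeta(-x),\qquad
\mathcal E_R=\frac1{(1-r)R}\Big(a\sum_{x=1}^R\zeta(x)-b\sum_{x=0}^{R-1}\zeta(x)\Big).
\]
By \eqref{hyp},
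\begin{equation}\label{linb}
\|Z\|_q\le\frac{C\sqrt q}{\sqrt{1-r}},\qquad
\|\mathcal E_R\|_q\le\frac{C\sqrt q}{(1-r)\sqrt R},\qquad
\|\varphi\|_q\le\frac{C\sqrt q}{1-r}\Big(R+\frac1{1-r}\Big)^{1/2}.
\end{equation}
For a pair $g$, let $g_*=\av{g/a}/\av{1/a}$. The function $(g-g_*)/a$ of $\eta(0)$ has mean zero, so it is a multiple of $\zeta(0)$. Hence
\begin{equation}\label{star}
g=g_*+k_g\,a\zeta(0),\qquad|k_g|=\frac{|g_1-g_0|}{(1-\rho)a_1+\rho a_0}\le|g_1-g_0| .
\end{equation}

\begin{proposition}\label{P:lin}
Let $r=\av{b/a}$ and $\delta=b_1/a_1-b_0/a_0$, so that $d_*=(1-r)/\av{1/a}$. Let $s>0$ be small enough, depending only on $K$, and suppose that
\[
1-r\ge s,\qquad|\delta|\,|d_1-d_0|\le s\sqrt{1-r},\qquad d_*>Cs\sqrt{\log(1/s)} .
\]
Then $\theta\in\cB_+$ and $|v-d_*|\le Cs\sqrt{\log(1/s)}$.
\end{proposition}
\begin{proof}
For this $r$ we have $b-ar=\delta a\zeta(0)$. By \eqref{lin} and \eqref{star},
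\[
d+\cL(k_d\varphi)=d_*+\mathcal E,\qquad\mathcal E=k_d\big(\delta a\zeta(0)Z+\mathcal E_R\big).
\]
Take $R=\lceil s^{-4}\rceil$ and $T=\lceil s^{-10}\rceil$. By \eqref{linb}, $\|\mathcal E\|_q\le Cs\sqrt q$ and $\|k_d\varphi\|_q\le Cs^{-3}\sqrt q$. Apply Proposition \ref{P:cor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exact}]
The hypothesis says that $\delta=0$, so $d_j=(1-r)a_j$. If $r=1$, both drifts vanish. If $r<1$, let $s\downarrow0$ in Proposition \ref{P:lin} to get $v=(1-r)/\av{1/a}=1/\av{1/d}$. The case $r>1$ follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ER}]
\emph{The reference walk.} The homogeneous case is Donsker's theorem. In the balanced case $X$ is a martingale with unit jumps and predictable quadratic variation $\int_0^t(\alpha+\beta)(\omega_s)\di s$. Moreover $a=b$ and $(\alpha+\beta)_*=\sigma_\circ^2$. Use \eqref{lin} with $1-r=T^{-1/10}$ and $R=\lceil T^{3/10}\rceil$. By \eqref{linb},
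\[
\|\cL\varphi+a\zeta(0)\|_q\le C\sqrt q\,T^{-1/20},\qquad\|\varphi\|_q\le C\sqrt q\,T^{1/4}.
\]
So \eqref{selq} and \eqref{dyn} show that the time average of $a\zeta(0)$ along $\omega$ tends to $0$ in probability. By \eqref{star}, the quadratic variation divided by $t$ tends to $\sigma_\circ^2$. The martingale invariance principle \cite[Theorem 7.1.4]{EK} applies.

\emph{The perturbed walk.} Reflection exchanges $\alpha$ with $\beta$ and reverses the signs of $\lambda$ and $v$. It preserves $\sigma_\circ^2$ and the normalization of $f$. So we may assume that $v(0)>0$, or that $v(0)=0$ and $\lambda>0$. We have
\[
d_j=v(0)+\lambda(\alpha_j^\circ+\beta_j^\circ)f_j+o(\lambda).
\]
The number $d_*$ is an average of $d_0$ and $d_1$, with weights that converge to their reference values. By the normalization in \eqref{pert},
\[
d_*=v(0)+\sigma_\circ^2\lambda+o(\lambda).
\]
In particular $d_*\ge c|\lambda|$ and $1-r\ge c|\lambda|$. Both $\delta$ and $d_1-d_0$ vanish for the reference rates, so both are $O(\lambda)$. Proposition \ref{P:lin} therefore applies with $s=C|\lambda|^{3/2}$. It gives $\theta\in\cB_+$ and $v(\lambda)=d_*+o(\lambda)$.
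\end{proof}

\subsection{Higher correctors: proofs of Theorem \ref{T:weak} and Corollary \ref{C:sing}}

Put $\ell=\log(1/\varepsilon)$ and $m=\av d$, and assume that $m\ge\varepsilon^2\ell^4$. The case of negative mean drift follows by reflection. We use
\[
s=\varepsilon^{20},\qquad T=\lceil\varepsilon^{-60}\rceil,\qquad n=\lceil\ell\rceil,\qquad H=(q/\rho_*)^{1/2}\le C\sqrt\ell .
\]
Write $\cL=\cL_0+\zeta(0)W$, where
\[
\cL_0=L+\av\alpha(S-1)+\av\beta(S^{-1}-1),\qquad W=\Delta\alpha\,(S-1)+\Delta\beta\,(S^{-1}-1).
\]
Let $\mathcal R=(s-\cL_0)^{-1}$.

\smallskip\noindent\emph{Step 1: resolvent bounds.} On each $\cH_j$, use the joint spectral decomposition $-L=z\ge0$, $S=e^{iy}$, $|y|\le\pi$. Then $|W|\le\varepsilon|y|$ and
\begin{equation}\label{symb}
|s-\cL_0|\ge c\,(s+z+y^2+m|y|)\ge c\,|y|\,(m^2+z)^{1/2}.
\end{equation}
Hence $W\mathcal R=JQ$, where $Q=(m^2-L)^{-1/2}$ and $J$ commutes with $Q$ and has norm at most $C\varepsilon$. Note that
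\[
Q^2=\int_0^\infty e^{-m^2t}e^{tL}\di t,\qquad Q=\int_0^\infty(\pi t)^{-1/2}e^{-m^2t}e^{tL}\di t .
\]
By Lemma \ref{L:spread}(ii), on $\cH_j$ we have $\|De^{tL/2}\|^2\le\min(1,Cjt^{-1/2})$. Using $\|DQ\|^2=\|DQ^2D^*\|$ and $\|DQ^{1/2}\|^2=\|DQD^*\|$, we get on $\cH_j$
\begin{equation}\label{Q}
\|Q\|\le1/m,\qquad\|DQ\|^2\le Cj/m,\qquad\|DQ^{1/2}\|^2\le Cj\ell .
\end{equation}
Similarly $|s-\cL_0|\ge s+z$ and $s(s-L)^{-1}=\int_0^\infty se^{-st}e^{tL}\di t$, so
\begin{equation}\label{sR}
\|s\mathcal R\|\le1,\qquad\|s\mathcal RD^*h\|_2\le C\sqrt j\,s^{1/4}\|h\|_2\quad\text{for }h\in\cH_{j-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the iteration.} Set $g_0=1$ and
\[
c_k=\nu(\zeta(0)g_k),\qquad p_k=\zeta(0)g_k-c_k,\qquad g_{k+1}=W\mathcal Rp_k .
\]
Then $g_k\in\cH_k$, $p_0=\zeta(0)$, and $\cL\mathcal Rp_k=s\mathcal Rp_k-p_k+p_{k+1}+c_{k+1}$. With $\varphi=\sum_{k<n}\mathcal Rp_k$, the sum telescopes:
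\begin{equation}\label{tele}
\zeta(0)+\cL\varphi=\sum_{k=1}^nc_k+p_n+s\varphi .
\end{equation}
Let $x_k=\|g_k\|_2$ and $y_k=\|Dg_k\|_2$. By \eqref{mult},
\begin{equation}\label{pk}
p_k=D^*h_k+\sqrt\chi\,\big(Dg_k-\nu(Dg_k)\big),\qquad\|h_k\|_2\le2x_k,\qquad|c_k|\le y_k .
\end{equation}
Since $g_{k+1}=JQp_k=Q^{1/2}JQ^{1/2}p_k$, the bounds \eqref{Q} and their adjoints yield
\[
x_{k+1}\le C\varepsilon\Big(\sqrt{\tfrac{k+1}m}\,x_k+\frac{y_k}m\Big),\qquad
y_{k+1}\le C\varepsilon\Big((k+1)\ell\,x_k+\sqrt{\tfrac{k+1}m}\,y_k\Big).
\]
So $z_k=\sqrt{(k+1)\ell m}\;x_k+y_k$ satisfies
\[
z_0=\sqrt{\ell m},\qquad z_{k+1}\le C\varepsilon\sqrt{(k+1)\ell/m}\;z_k .
\]
For $k<n$ the factor in front of $z_k$ is at most $C/\ell$. Hence $Hz_{k+1}\le e^{-20}z_k$ when $\varepsilon$ is small. It follows that
\begin{equation}\label{geo}
H^kx_k\le e^{-20k}\quad(k\le n),\qquad\sum_{k=2}^nH^{k-1}y_k\le2Hz_2\le C\frac{\varepsilon^2\ell^2}{\sqrt m}.
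\end{equation}

The second term of $p_k$ in \eqref{pk} vanishes for $k\le1$, and has degree at most $k-1$ otherwise. Also $p_k\in\cH_{k+1}$ and $\|p_k\|_2\le x_k$. Combining \eqref{hyp}, \eqref{sR} and \eqref{geo}, we obtain $\|\varphi\|_q\le CH/s$ and
\begin{equation}\label{err}
\sum_{k=2}^n|c_k|+\|p_n+s\varphi\|_q\le CH\varepsilon^5+C\frac{\varepsilon^2\ell^2}{\sqrt m}\le C\frac{\varepsilon^2\ell^2}{\sqrt m}.
\end{equation}

\smallskip\noindent\emph{Step 3: the first coefficient.} In degree one, $L=S+S^{-1}-2$. Therefore
\[
c_1=\frac\chi{2\pi}\int_{-\pi}^\pi\frac{\Delta\alpha\,(e^{iy}-1)+\Delta\beta\,(e^{-iy}-1)}{s+\av a(1-e^{iy})+\av b(1-e^{-iy})}\di y .
\]
By \eqref{symb}, replacing $s$ by $0$ changes the integrand by at most
\[
\frac{C\varepsilon}m\cdot\frac s{s+m|y|}\le\frac{C\varepsilon\sqrt s}{m^{3/2}\sqrt{|y|}},
\]
and so changes $c_1$ by $O(\varepsilon^8)$. For $s=0$ the integrand equals $-(\Delta\alpha-\Delta\beta\,e^{-iy})/(\av a-\av b\,e^{-iy})$. Since $\av a>\av b$, we can expand it in powers of $e^{-iy}$, and its mean is $-\Delta\alpha/\av a$. Thus
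\begin{equation}\label{c1}
c_1=-\chi\,\frac{\Delta\alpha}{1+\av\alpha}+O(\varepsilon^8).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.} We have $d=m+(\Delta\alpha-\Delta\beta)\zeta(0)$. Multiply \eqref{tele} by $\Delta\alpha-\Delta\beta$ and apply Proposition \ref{P:cor} with
\[
u=m+(\Delta\alpha-\Delta\beta)\sum_{k=1}^nc_k .
\]
By \eqref{err} and the choice of $T$, we have $\kappa\le C\varepsilon^3\ell^2/\sqrt m\le C\varepsilon^2$. By \eqref{err} and \eqref{c1}, $u=m+O(\varepsilon^2)$, so $u>\kappa$. Hence $\theta\in\cB_+$ and \eqref{second} holds.

This also proves \eqref{unif} when $|\av d|\ge\varepsilon^2\ell^4$. In the remaining case, add $2\varepsilon^2\ell^4$ to both $\alpha_0$ and $\alpha_1$, enlarging $K$ slightly. This leaves $\varepsilon$ unchanged and brings the mean drift into $[\varepsilon^2\ell^4,3\varepsilon^2\ell^4]$. The new walk dominates the old one: in the same environment, let the two move independently when apart and share their common jumps when together. So $\limsup X_t/t\le C\varepsilon^2\ell^4$. Raising $\beta_0$ and $\beta_1$ instead gives the lower bound. This proves Theorem \ref{T:weak}.\qed

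\begin{proof}[Proof of Corollary \ref{C:sing}]
We have $\av d=2\alpha\lambda+O(\lambda^3)$. If $f_0=f_1$, the walk is homogeneous and $v=\av d$. Otherwise $\varepsilon$ is of order $|\lambda|$, and
\[
\Delta\alpha=\alpha\lambda(f_1-f_0)+O(\lambda^2),\qquad\Delta\beta=-\alpha\lambda(f_1-f_0)+O(\lambda^2).
\]
Insert these in the first case of Theorem \ref{T:weak} for $\lambda>0$, and in the second for $\lambda<0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABHS} W.S.~Arcanjo, R.~Baldasso, M.R.~Hil\'ario and R.S.~dos Santos, Law of large numbers for ballistic random walks in dynamic random environments under lateral decoupling, arXiv:2205.00282.
\bibitem{ABF} L.~Avena, O.~Blondel and A.~Faggionato, Analysis of random walks in dynamic random environments via $L^2$-perturbations, Stochastic Process.\ Appl.\ 128 (2018).
\bibitem{AdSV} L.~Avena, R.~dos Santos and F.~V\"ollering, Transient random walk in symmetric exclusion: limit theorems and an Einstein relation, arXiv:1102.1075.
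\bibitem{BDR} N.~Berger, A.~Drewitz and A.F.~Ram\'{\i}rez, Effective polynomial ballisticity conditions for random walk in random environment, Comm.\ Pure Appl.\ Math.\ 67 (2014).
\bibitem{BGS} E.~Broman, C.~Garban and J.E.~Steif, Exclusion sensitivity of Boolean functions, Probab.\ Theory Related Fields 155 (2013).
\bibitem{CKR} G.~Conchon-Kerjan, D.~Kious and P.-F.~Rodriguez, Sharp threshold for the ballisticity of the random walk on the exclusion process, arXiv:2409.02096.
\bibitem{EK} S.N.~Ethier and T.G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{GMP} N.~Gantert, P.~Mathieu and A.~Piatnitski, Einstein relation for reversible diffusions in a random environment, Comm.\ Pure Appl.\ Math.\ 65 (2012).
\bibitem{Guo} X.~Guo, Einstein relation for random walks in random environment, arXiv:1212.0255.
\bibitem{HKT} M.R.~Hil\'ario, D.~Kious and A.~Teixeira, Random walk on the simple symmetric exclusion process, arXiv:1906.03167.
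\bibitem{Huv} F.~Huveneers, Response to a small external force and fluctuations of a passive particle in a one-dimensional diffusive environment, Phys.\ Rev.\ E 97 (2018), 042116.
\bibitem{HS} F.~Huveneers and F.~Simenhaus, Random walk driven by the simple exclusion process, arXiv:1404.4187.
\bibitem{Lig} T.M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.
\bibitem{MPX} O.~Menezes, J.~Peterson and Y.~Xie, Variable speed symmetric random walk driven by symmetric exclusion, arXiv:2107.08235.
\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{RV} F.~Redig and F.~V\"ollering, Limit theorems for random walks in dynamic random environment, arXiv:1106.4181.
\bibitem{Sab} C.~Sabot, Ballistic random walks in random environment at low disorder, arXiv:math/0302076.
\bibitem{Sol} F.~Solomon, Random walks in a random environment, Ann.\ Probab.\ 3 (1975).
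\end{thebibliography}

\end{document}
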